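\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem*{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{prty}[lem]{Property}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rk}[lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\title[Growth of trivializations]
{Lipschitz trivial values and the growth of trivializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a meromorphic mapping $f:\C^n\dashrightarrow\C^p$ factors through
a linear projection onto $\C^p$ as soon as it has, near one of its values, a
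trivialization whose bi-Lipschitz constant in the ball of radius $R$ is
$o(R^{1/(p+1)})$. This exponent is optimal for all $n>p$. For real polynomial
mappings of degree $d$, in any number of variables, the critical exponent is
$(4+o(1))/d^2$. Both results extend a theorem of Costa, Grandjean and Michalska
about polynomial mappings and bounded constants. We also characterize the
Lipschitz trivial values of complex rational and meromorphic mappings, and show
that they coincide with the H\"older trivial ones.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\K=\R$ or $\C$. Near any value $c$ outside a proper algebraic subset of
$\K^p$, a polynomial mapping $f:\K^n\to\K^p$ has a \emph{trivialization}, that
is a homeomorphism $H:f^{-1}(c)\times V\to f^{-1}(V)$ over a neighbourhood $V$
of $c$ (see \cite{Tho,Har,KOS}). It is rare that $H$ can be chosen bi-Lipschitz,
in which case $c$ is called a \emph{Lipschitz trivial value}. Fernandes,
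Grandjean and Soares \cite{FGS} proved that a complex polynomial function
attaining such a value is a polynomial in one linear form. Costa, Grandjean and
Michalska \cite{CGM} then treated all real and complex polynomial mappings: an
attained value $c$ is Lipschitz trivial exactly when $f=g\circ\pi$, where $\pi$
is a linear surjection and the polynomial mapping $g$ is proper and regular
at~$c$.

This paper asks how close to bi-Lipschitz a trivialization can be when there is
no such factorization, and whether $f$ needs to be polynomial. Let $L_H(R)$ be
the bi-Lipschitz constant of $H^{-1}$ on the part of $f^{-1}(V)$ lying in the
ball of radius $R$ about the origin. Theorems \ref{thm:complex} and
\ref{thm:poly}, with their corollaries and the examples of Section
\ref{sec:sharp}, give the following.

\begin{mainthm}
Let $H$ be a trivialization of a mapping $f$ at an attained value $c$.
\begin{enumerate}[(1)]
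\item Suppose $f:\C^n\dashrightarrow\C^p$ is meromorphic and
$$
\liminf_{R\to\infty}\frac{L_H(R)}{R^{1/(p+1)}}=0 .
$$
Then $f=g\circ\pi$ for a linear surjection $\pi:\C^n\to\C^p$ and a meromorphic
mapping $g$. If $f$ is rational, then $g$ is proper and regular at $c$, and $c$
is Lipschitz trivial.

For all $n>p\ge1$ these conclusions fail for some polynomial mapping with
$L_H(R)=O(R^{1/(p+1)})$.
\item Suppose $f:\K^n\to\K^p$ is polynomial of degree at most $d$, where
$d\ge2$, and
$$
\liminf_{R\to\infty}\frac{L_H(R)}{R^{1/N_d}}=0,
$$
where $N_d=\frac{d^2}{4}+O\big(d^{4/3}(\log d)^{2/3}\big)$ is the integer
defined in \eqref{eq:Nd}. Then $f=g\circ\pi$ for a linear surjection
$\pi:\K^n\to\K^m$ and a polynomial mapping $g$ which is proper and regular at
$c$, and $c$ is Lipschitz trivial.

For every $d\geq 4$ these conclusions fail for some real polynomial mapping of
degree $d$ with $L_H(R)=O\big(R^{1/\lfloor (d+1)^2/4\rfloor}\big)$.
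\end{enumerate}
\end{mainthm}

Thus the complex threshold is known exactly. The real one is $1/2$ in degree $2$
and is asymptotic to $4/d^2$; we do not determine its exact value for $d\ge3$.
In both cases the factorization comes only from a bound on $Df$ over $V$, so no
trivialization is needed for it. We also characterize the Lipschitz trivial
values of all meromorphic mappings, and show that any trivialization which is
uniformly continuous in both directions can be replaced with a bi-Lipschitz one
(Corollary \ref{cor:mero}).

The rigidity statement of \cite{CGM} is the case of bounded $L_H$ in part (2).
A real example in \cite[Proposition 6.3]{CGM} shows that it does not extend to
rational functions. By part (1), no such example exists over $\C$. The proofs
in \cite{FGS,CGM} use algebraic arcs at infinity, which transcendental levels
need not contain. For part (1) we apply instead Cauchy's inequality along the
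flows of the classical Jacobian vector fields. For part (2) we follow
\cite{CGM} in thickening an arc, but the thickness now tends to zero and the
problem is to find at which rate. For constant thickness, the rigidity also
follows from H\"ormander's result that a polynomial and its derivatives are
simultaneously bounded only at bounded distance from its space of invariant
directions \cite[Section 10.2]{Hor}. General effective \L{}ojasiewicz
inequalities, such as that of \cite{Kol}, have exponents which are exponential
in $n$, whereas $N_d$ depends neither on $n$ nor on $p$.

Sections \ref{sec:prelim} and \ref{sec:general} contain the definitions and
some elementary properties of trivializations. The two factorization theorems
are proved in Sections \ref{sec:complex} and \ref{sec:poly}, and are applied to
Lipschitz trivial values in Section \ref{sec:values}. Section \ref{sec:sharp}
constructs the examples.

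\section{Preliminaries}\label{sec:prelim}

Vectors carry the Euclidean norm and linear mappings the operator norm. We write
$B(x,\rho)$ for an open ball, $\overline B(x,\rho)$ for its closure, and
$B_R:=B(0,R)$. All subsets carry the outer metric.

The mapping $f$ is always either a polynomial mapping $\K^n\to\K^p$ or a
\emph{meromorphic mapping} $\C^n\dashrightarrow\C^p$, that is a $p$-tuple of
meromorphic functions. Its domain $\Omega$ is $\K^n$ in the first case. In the
second case it is the set where all components are holomorphic, which is the
complement of a proper analytic subset and is therefore connected. Preimages are
taken in $\Omega$, and $F_t:=f^{-1}(t)$. The \emph{rank} of $f$ is the maximal
rank of $Df$. We say that $f$ is \emph{regular at $c$} if $c$ is not a critical
value, and \emph{proper at $c$} if some compact neighbourhood of $c$ has compact
preimage.

\begin{defi}
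Let $\Lambda(f):=\{v\in\K^n:\partial_vf\equiv0\}$, and let $\pi$ be the
orthogonal projection onto $\Lambda(f)^\perp\cong\K^m$. The \emph{reduction} of
$f$ is its restriction $g$ to $\Lambda(f)^\perp$.
\end{defi}

By the identity theorem, $f$ and $\Omega$ are invariant under translation by
$\Lambda(f)$. Hence $f=g\circ\pi$ and $\Lambda(g)=0$. The mapping $g$ is
polynomial, rational or meromorphic when $f$ is.

\begin{defi}
A \emph{trivialization} of $f$ at $c$ is a homeomorphism
$H:F_c\times V\to f^{-1}(V)$ with $f(H(a,t))=t$, where $V$ is an open ball
centred at $c$. Its \emph{distortion} $L_H(R)\in[1,\infty]$ is the infimum of
the numbers $L\ge 1$ such that
$$
L^{-1}\|x-x'\|\le\|H^{-1}(x)-H^{-1}(x')\|\le L\|x-x'\|
$$
for all $x,x'\in f^{-1}(V)\cap B_R$. The value $c$ is \emph{Lipschitz trivial}
if $H$ can be chosen with $L_H$ bounded. It is \emph{uniformly trivial} if $H$
can be chosen with $H$ and $H^{-1}$ uniformly continuous, for instance
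H\"older.
\end{defi}

\begin{rk}\label{rk:susp}
If $H$ trivializes $g$ and $\pi$ is an orthogonal projection, then the product
of $H$ with the identity of $\ker\pi$ trivializes $g\circ\pi$, with distortion
at most $L_H$.
\end{rk}

For an open subset $V$ of $\K^p$ we put
$$
M_V(R):=\sup\{\|Df(x)\| : x\in f^{-1}(V)\cap B_R\}\in[0,\infty].
$$

\section{Trivializations and the size of the derivative}\label{sec:general}

This section turns metric hypotheses on $H$ into bounds on $Df$, and bounds on
$Df$ into balls contained in $f^{-1}(V)$. The bi-Lipschitz case is in
\cite[Section 2]{CGM}.

\begin{prty}\label{prty:dist}
Let $H$ be a trivialization over $V$ with $L_H(R)<\infty$ for all $R$. Then
$M_V\le L_H$, and $f$ has no critical point in $f^{-1}(V)$.
\end{prty}

\begin{proof}
The inequality holds because $f$ is the second component of $H^{-1}$ and
$f^{-1}(V)\cap B_R$ is open. Let $x=H(a,t)$ and $u\in\K^p$. The mapping
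$H(a,\cdot)$ is Lipschitz near $t$, so the quotients
$(H(a,t+\ve u)-x)/\ve$ have a limit point $v$ as $\ve\to0^+$. It satisfies
$Df(x)v=u$.
\end{proof}

\begin{lem}\label{lem:ball}
Let $V$ be open and let $x\in\Omega$ satisfy $\overline B(f(x),r)\subset V$.
Assume that one of the following inequalities holds on
$f^{-1}(V)\cap B(x,\rho)$:
$$
\text{\rm (i)}\quad \|Df\|\le r/\rho,\qquad\qquad
\text{\rm (ii)}\quad \|f-f(x)\|\le r .
$$
Then $B(x,\rho)\subset\Omega$, and $\|f-f(x)\|\le r$ on the whole of
$B(x,\rho)$.
\end{lem}

\begin{proof}
Let $x'\in B(x,\rho)$ be such that the segment $S=[x,x']$ lies in $\Omega$.
Under either hypothesis, $\|f-f(x)\|\le r$ on the connected component of $x$ in
$S\cap f^{-1}(V)$. This component is therefore closed as well as open in $S$, so
it equals $S$. This settles the polynomial case.

If $f$ is meromorphic, each complex line through $x$ meets
$\C^n\setminus\Omega$ in a discrete set, so the points $x'$ above are dense in
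$B(x,\rho)$. The inequality thus holds on $B(x,\rho)\cap\Omega$, and Riemann's
extension theorem gives $B(x,\rho)\subset\Omega$.
\end{proof}

\begin{prty}\label{prty:unif}
If $f$ is uniformly continuous on $f^{-1}(B(c,2r))$, then $Df$ is bounded on
$f^{-1}(B(c,r))$.
\end{prty}

\begin{proof}
Lemma \ref{lem:ball}(ii) applies with the same $\rho$ at every point $x$ of
$f^{-1}(B(c,r))$. A bound for $Df(x)$ follows from Cauchy's inequality in the
meromorphic case, and from the equivalence of norms on polynomials of bounded
degree in the polynomial case.
\end{proof}

\section{Meromorphic mappings with slowly growing derivative factor linearly}
\label{sec:complex}

In this section $f:\C^n\dashrightarrow\C^p$ is meromorphic.

\begin{thm}\label{thm:complex}
Let $q$ be the rank of $f$ and let $V$ be an open set meeting the image of $f$.
If
$$
\liminf_{R\to\infty}\frac{M_V(R)}{R^{1/(q+1)}}=0,
$$
then $\dim\Lambda(f)=n-q$. In other words, the reduction of $f$ is a mapping of
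$q$ variables.
\end{thm}

The proof rests on the next estimate. We call a set $Z$ \emph{invariant} under
a holomorphic vector field if the germ of the complex integral curve through
each point of $Z$ lies in $Z$.

\begin{lem}\label{lem:flow}
Let $X$ be a holomorphic vector field on $\Omega$, and let $Z$ be an invariant
analytic subset of $\Omega$ which is closed in $\C^n$. Assume that $\|X\|\le K$
on $Z\cap B_R$, where $K>0$. Then every holomorphic mapping $\vp$ on $\Omega$
satisfies
$$
\|(X\vp)(x)\|\le\frac{2K}{R}\sup_{Z\cap B_R}\|\vp\|
\qquad\text{for all }x\in Z\cap B_{R/4}.
$$
\end{lem}

\begin{proof}
Let $\gamma$ be the integral curve with $\gamma(0)=x$. Let $T\in(0,\infty]$ be
the largest radius such that $\gamma$ is holomorphic on $\{|\tau|<T\}$ with
values in $Z\cap B_R$. Suppose that $T<R/(2K)$. Then $\gamma$ stays in
$Z\cap\overline B_{3R/4}$, a compact subset of $\Omega$. The integral curves
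starting in this compact set exist, with values in $B_R$, on discs of a fixed
radius $\ve$, and they lie in $Z$ by the identity theorem. By uniqueness they
continue $\gamma$ to $\{|\tau|<T+\ve\}$, a contradiction. So $T\ge R/(2K)$, and
the claim is Cauchy's inequality for $\vp\circ\gamma$.
\end{proof}

To holomorphic functions $h_1,\dots,h_q$ we attach the vector fields
\begin{equation}\label{eq:X}
X_j\vp:=\det\frac{\partial(h_1,\dots,h_q,\vp)}{\partial(x_1,\dots,x_q,x_j)},
\qquad j=q+1,\dots,n.
\end{equation}
Up to sign, their coefficients are $q\times q$ minors of the Jacobian matrix of
$(h_1,\dots,h_q)$. With $\Delta:=\det(\partial h_i/\partial x_k)_{i,k\le q}$,
the field $X_j$ is the sum of $\Delta\,\partial_j$ and a combination of
$\partial_1,\dots,\partial_q$.

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Since $\Lambda(f)\subset\ker Df$, we have $\dim\Lambda(f)\le n-q$, and we may
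assume $0<q<n$. The points of rank $q$ are dense in $\Omega$. After permuting
coordinates and setting $h_i:=f_i$, we can thus find a ball
$W\subset f^{-1}(V)$ on which $\Delta\ne0$. All minors of $Df$ of size $q+1$
vanish, so $X_jf\equiv0$ and every level of $f$ is invariant under each $X_j$.

The function $M_V$ is non-decreasing, so the hypothesis makes it finite
everywhere. Fix $x\in W$ and let $Z:=F_{f(x)}$. By Lemma \ref{lem:ball}(i), for
each $R$ the points of $Z\cap B_R$ are centres of balls of a fixed radius
contained in $\Omega$. Hence $Z$ is closed in $\C^n$. On $Z\cap B_R$ we have
$\|X_j\|\le CM_V(R)^q$, where $C$ depends only on $q$. For all large $R$, Lemma
\ref{lem:flow} applied to $\vp=Df$ gives
$$
\|X_j(Df)(x)\|\le 2C\,\frac{M_V(R)^{q+1}}{R}.
$$
The right-hand side has lower limit $0$. Putting $Y_j:=X_j/\Delta$, we obtain
$$
Df\cdot Y_j=0\quad\text{and}\quad D^2f(Y_j,\,\cdot\,)=0\qquad\text{on }W.
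$$
Differentiating the first identity and using the second gives
$Df\cdot\partial_iY_j=0$ for every $i$. The last $n-q$ components of $Y_j$ are
constant, so $\partial_iY_j$ lies in $\C^q\times0$. On this subspace $Df$ is
injective, because $\Delta\neq0$. Therefore $Y_j$ is a constant vector $v_j$ on
$W$. As $\partial_{v_j}f$ vanishes on $W$, it vanishes identically. Thus
$\Lambda(f)$ contains the independent vectors $v_{q+1},\dots,v_n$.
\end{proof}

The same method gives a statement about one component of one level, which may
be critical or of excess dimension.

\begin{prop}\label{prop:level}
Let $Z$ be an irreducible component of a level $F_c$. If $f$ is holomorphic and
bounded on $\{x:\operatorname{dist}(x,Z)<\delta\}$ for some $\delta>0$, then $Z$
is a translate of $\Lambda(f)$.
\end{prop}

\begin{proof}
The set $Z$ is closed in $\C^n$. Let $\cA$ be the unital algebra generated by
the components of $f$ and their derivatives of all orders. By Cauchy's
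inequalities, each element of $\cA$ is bounded on $Z$. Let $I\subset\cA$ be the
ideal of the elements vanishing on $Z$. Take $h_1,\dots,h_q\in I$ with
independent differentials at some point of $Z$, with $q$ maximal. Then
$\dim Z\le n-q$. Since $Z$ is irreducible, after permuting coordinates we have
$\Delta(x_0)\ne0$ at a point $x_0\in Z$ which lies on no other component of
$F_c$.

The fields \eqref{eq:X} map $\cA$ into $\cA$, and they map $I$ into $I$ because
$q$ is maximal. So $X_j^k(f-c)$ vanishes on $Z$ for all $k\geq0$, and integral
curves starting in $Z$ lie in $F_c$. They lie in $Z$ when they start outside the
other components, hence always, by continuity. Letting $R\to\infty$ in Lemma
\ref{lem:flow} gives $(X_j\vp)(x_0)=0$ for all $\vp\in\cA$. Thus, with
$v_j:=X_j(x_0)$, the Taylor series of $\partial_{v_j}f$ at $x_0$ is zero. It
follows that $\dim\Lambda(f)\ge n-q\ge\dim Z$. Finally $x_0+\Lambda(f)$ is an
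irreducible subset of $F_c$ through $x_0$, so it is contained in $Z$ and
therefore equal to it.
\end{proof}

\section{Polynomial mappings with slowly growing derivative have proper
reductions}\label{sec:poly}

Cauchy's inequality is not available over $\R$, and the degree takes its place.
For $d\ge2$ let $\ell:=\lceil\log_2d\rceil$ and
\begin{equation}\label{eq:Nd}
N_d:=\min\left\{d(d-1),\ \min_{T=1,2,\dots}
\left\lceil\frac{(d+(T-1)\ell)^2}{4\cos^2\frac{\pi}{T+2}}\right\rceil\right\}.
\end{equation}
Clearly $N_d\ge d^2/4$, and the choice $T=\lceil(d/\ell)^{1/3}\rceil$ shows that
$$
N_d=\frac{d^2}4+O\big(d^{4/3}(\log d)^{2/3}\big).
$$

\begin{thm}\label{thm:poly}
Let $f:\K^n\to\K^p$ be polynomial of degree at most $d$, and let $V$ be an open
neighbourhood of $c$. If
$$
\liminf_{R\to\infty}\frac{M_V(R)}{R^{1/N_d}}=0,
$$
then the reduction of $f$ is proper at $c$.
\end{thm}

In the next two statements, $g:\K^m\to\K^p$ is a polynomial mapping of degree at
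most $d$ with $\Lambda(g)=0$. Most of the work is in the first one.

\begin{lem}\label{lem:arc}
Let $\gamma(s)=vs^w+(\text{terms of lower degree})$, with $v\in\K^m\setminus0$,
be a Puiseux series which converges for large real $s$. If $g$ is bounded on the
union of the balls $B(\gamma(s),1/s)$ for large $s$, then $w\le N_d$.
\end{lem}

\begin{proof}
Since $N_d\ge d-1$, we may assume $w>d-1$. All exponents below lie in
$\frac1\nu\mathbb Z$, where $\nu$ is a common denominator of the exponents of
$\gamma$. Define operators $E_a(\lambda)$ on polynomial mappings $Q(y)$ of
degree at most $d$ by the expansion
$$
Q(y+\lambda\gamma(s))=\sum_a s^a\,(E_a(\lambda)Q)(y).
$$
By Taylor's formula they are differential operators in $y$ whose coefficients
are polynomials in $\lambda$ alone. They vanish for $a>dw$, and they have the
following properties.
\begin{enumerate}[(a)]
\item They commute, and
$E_a(\lambda+\mu)=\sum_{a'+a''=a}E_{a'}(\lambda)E_{a''}(\mu)$, a finite sum.
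\item If $Q$ is homogeneous of degree $e$, then
$E_{a_1}(\lambda_1)\cdots E_{a_r}(\lambda_r)Q$ is homogeneous of degree $e$ in
$(y,\lambda_1,\dots,\lambda_r)$.
\item For $b>0$, every monomial of $E_b(1)g$ has degree in $[b,d-1]$.
\end{enumerate}
The first two are immediate. For (c), the polynomials
$y\mapsto g(\gamma(s)+y/s)$ are uniformly bounded on the unit ball, so their
coefficients are bounded. Hence the coefficient of $y^\beta$ in $g(y+\gamma(s))$
is $O(s^{|\beta|})$. It does not depend on $s$ when $|\beta|=d$, and (c) follows.

A \emph{splitting} of \emph{length} $r$ and \emph{head} $b>0$ is a decomposition
$w=b+a_1+\dots+a_r$ such that
$$
\Phi(y,\lambda_1,\dots,\lambda_r):=
E_{a_1}(\lambda_1)\cdots E_{a_r}(\lambda_r)E_b(1)g\not\equiv0 .
$$
By (c), a splitting has $b\le d-1<w$, and so $r\ge1$. We will show that a large
$w$ forces splittings with larger and larger heads.

\smallskip\noindent
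\emph{Step 1. Let $w=a+a_1+\dots+a_r$ with $a>0$ and $r\geq0$. Suppose that
$$
E_{a_1}(\lambda_1)\cdots E_{a_r}(\lambda_r)E_a(k)g\not\equiv0
$$
for an integer $1\le k\le d$. Then there is a splitting of length at most
$r+\ell$ and head at least $a/k$.}

If $k=1$ there is nothing to do. Otherwise write $k=k'+k''$ with
$1\le k',k''\le\lceil k/2\rceil$. By (a), there is a decomposition $a=a'+a''$
such that the product stays non-zero when $E_a(k)$ is replaced with
$E_{a'}(k')E_{a''}(k'')$. One of the ratios $a'/k'$ and $a''/k''$, say the
first, is at least $a/k$. The product also stays non-zero when $k''$ is replaced
with a new variable $\lambda_{r+1}$. We are back in the initial situation, with
$(a',k',r+1)$ in place of $(a,k,r)$. After at most $\ell$ such halvings, the
integer equals $1$.

\smallskip\noindent
\emph{Step 2. If there is a splitting of length $r$ and head $b$, then there is
one of length at most $r+\ell$ and head at least $(w-b)/(d-1-b+r)$.}

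Let $k_j$ be the least positive integer with
$\Phi|_{\lambda_j=k_j}\not\equiv0$. Every component of $\Phi$ is divisible by
$$
\Pi:=\prod_{j=1}^r\ \prod_{k=1}^{k_j-1}(\lambda_j-k).
$$
By (b) and (c), the monomials of $\Phi$ have degrees in $[b,d-1]$. Since
$\Pi(0)\ne0$, the quotient of a non-zero component of $\Phi$ by $\Pi$ still
vanishes at the origin to order at least $b$, and so has degree at least $b$.
Therefore $\deg\Pi\le d-1-b$. In particular each $k_j$ is at most $d$, and
$$
k_1+\dots+k_r\le d-1-b+r .
$$
As $a_1+\dots+a_r=w-b>0$, some index $j$ satisfies
$a_j/k_j\ge(w-b)/(d-1-b+r)$. Set $\lambda_j=k_j$ in $\Phi$, and replace the
argument $1$ of $E_b(1)$ with a variable. The product is non-zero, and Step 1
applies with $(a,k)=(a_j,k_j)$.

\smallskip\noindent
\emph{Step 3. Iteration.}
We have $E_w(\lambda)g=\lambda\,\partial_vg+O(\lambda^2)$, which is not zero
because $\Lambda(g)=0$. It has degree at most $d$ in $\lambda$ and vanishes at
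$\lambda=0$, so $E_w(k)g\not\equiv0$ for some $k\in\{1,\dots,d\}$. By Step 1,
there is a splitting of length at most $\ell$ and head at least $w/d$.

Let $b_0:=0$, and for $i\ge1$ let $b_i$ be the largest head of a splitting of
length at most $i\ell$. Then $w/d\le b_1\le b_2\le\dots\le d-1$, which already
gives $w\le d(d-1)$. For $i\ge1$, Step 2 gives
$w\le b_i+b_{i+1}(d-1-b_i+i\ell)$. Consequently
$$
w\le b_{i+1}(d+i\ell-b_i)\qquad\text{for all }i\ge0 .
$$
Fix $T\ge1$ and put $D:=d+(T-1)\ell$, so that
\begin{equation}\label{eq:chain}
w\le b_{i+1}(D-b_i)\quad (0\le i<T),\qquad b_i<D\quad(0\le i\le T).
\end{equation}
It remains to prove that $4w\cos^2\frac\pi{T+2}\le D^2$. This is clear if
$4w\le D^2$. Otherwise write $D=2\sqrt w\cos\alpha$ with $0<\alpha<\pi/2$. We
claim that, for $0\le i\le T$,
\begin{equation}\label{eq:ind}
(i+1)\alpha<\pi\qquad\text{and}\qquad
b_i\ge\sqrt w\,\frac{\sin (i\alpha)}{\sin((i+1)\alpha)} .
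\end{equation}
This holds for $i=0$. If it holds for $i$, then
$$
0<D-b_i\le\sqrt w\,\frac{\sin((i+2)\alpha)}{\sin((i+1)\alpha)},
$$
which forces $(i+2)\alpha<\pi$. If $i<T$, the last display and \eqref{eq:chain}
give \eqref{eq:ind} for $i+1$. For $i=T$ we obtain $\alpha<\pi/(T+2)$, which is
the required inequality.
\end{proof}

\begin{prop}\label{prop:loj}
For every $A>0$ there is a constant $C$ with the following property: if
$0<\rho\le1$ and $\|g\|\le A$ on $B(x,\rho)$, then
$$
\|x\|\le C\rho^{-N_d}.
$$
\end{prop}

\begin{proof}
Write $N=N_d$ and consider the semi-algebraic set
$$
S:=\{(x,s): s\ge1,\ \|g\|\le A\text{ on }B(x,1/s)\}.
$$
If the claim fails, there are $(x_k,s_k)\in S$ with
$\mu_k:=\|x_k\|/s_k^N\to\infty$. The set $S$ is stable under increasing $s$.
Replacing $s_k$ with $s_k\mu_k^{1/(2N)}$, we may thus assume that
$s_k\to\infty$ as well. The origin then lies in the closure of the image of
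$S\cap\{x\neq0\}$ under the semi-algebraic embedding
$$
(x,s)\mapsto\big(x/\|x\|^2,\ 1/s,\ s^N/\|x\|\big).
$$
By the curve selection lemma \cite[Theorem 2.5.5]{BCR}, there is a
semi-algebraic arc in $S$ along which $s$ and $\|x\|/s^N$ tend to infinity.
Parametrized by $s$, it is a convergent Puiseux series $x=\gamma(s)$ of degree
$w>N$. This contradicts Lemma \ref{lem:arc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $g$ be the reduction of $f$, and choose $r>0$ with
$\overline B(c,2r)\subset V$. Suppose that $g$ is not proper at $c$. Then the
semi-algebraic set $g^{-1}(\overline B(c,r))$ is unbounded, so for every large
$R$ it contains a point $x$ of norm $R-1$. Put $\rho:=r/(r+M_V(R))$. By Lemma
\ref{lem:ball}(i), we have $\|g\|\le\|c\|+2r$ on $B(x,\rho)$. Proposition
\ref{prop:loj} gives
$$
R-1\le C\big(1+M_V(R)/r\big)^{N_d}
$$
for all large $R$, contrary to the hypothesis.
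\end{proof}

\section{On the Lipschitz trivial values of polynomial and meromorphic mappings}
\label{sec:values}

We now return to trivializations. In this section $c$ is a value attained by
$f$, and $g$ is the reduction of $f$.

\begin{cor}\label{cor:poly}
For a polynomial mapping $f:\K^n\to\K^p$ of degree at most $d$, the following
are equivalent:
\begin{enumerate}[(a)]
\item $c$ is Lipschitz trivial;
\item some trivialization at $c$ satisfies $\liminf L_H(R)/R^{1/N_d}=0$;
\item $f$ is regular at $c$, and uniformly continuous on the preimage of a
neighbourhood of $c$;
\item $g$ is proper and regular at $c$.
\end{enumerate}
\end{cor}

\begin{proof}
By Property \ref{prty:dist}, (a) implies (b) and (c). Each of these implies (d),
by Theorem \ref{thm:poly} and Properties \ref{prty:dist} and \ref{prty:unif}.
That (d) implies (a) is the consequence of Ehresmann's theorem recorded in
\cite[Section 2]{CGM}.
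\end{proof}

Under these conditions $F_c=g^{-1}(c)\times\Lambda(f)$ with $g^{-1}(c)$ compact.
So $F_c$ accumulates at infinity exactly on the projective space of
$\Lambda(f)$, which has dimension $n-1-m$, as in \cite{CGM}.

If a meromorphic mapping has a trivialization at $c$ with
$\liminf L_H(R)/R^{1/(p+1)}=0$, then it has rank $p$ and $M_V\le L_H$, by
Property \ref{prty:dist}. Theorem \ref{thm:complex} thus gives the factorization
announced in the Introduction. Properness cannot be expected in general, since
$1$ is a Lipschitz trivial value of the exponential function. Condition (c)
below replaces it.

\begin{cor}\label{cor:mero}
For a meromorphic mapping $f:\C^n\dashrightarrow\C^p$, the following are
equivalent:
\begin{enumerate}[(a)]
\item $c$ is Lipschitz trivial;
\item $c$ is uniformly trivial;
\item $g$ is a mapping of $p$ variables, and on the preimage of a neighbourhood
of $c$ its derivative is invertible, with $Dg$ and $(Dg)^{-1}$ bounded.
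\end{enumerate}
If $f$ is rational, they are also equivalent to each of the following:
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item some trivialization at $c$ satisfies $\liminf L_H(R)/R^{1/(p+1)}=0$;
\item $g$ is a mapping of $p$ variables which is proper and regular at $c$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (a) implies (b) and (d), and (e) implies (c) by compactness.

Assume (b), with a trivialization $H$ over $V$. The image of $f$ contains $V$,
so $f$ has rank $p$ by Sard's theorem. By Property \ref{prty:unif} and Theorem
\ref{thm:complex}, the mapping $g$ has $p$ variables and $Dg$ is bounded over a
smaller ball. Each point of $g^{-1}(V)$ lies on one of the continuous sections
$\sigma_a:=\pi\circ H(a,\cdot)$ of $g$. By invariance of domain $\sigma_a(V)$ is
open, and $g$ is injective on it, so $\sigma_a$ is holomorphic. The $\sigma_a$
have a common modulus of continuity. Cauchy's inequality therefore bounds
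$D\sigma_a=(Dg)^{-1}\circ\sigma_a$ on a smaller ball, uniformly in $a$. This
proves (c).

Assume (c), with both norms at most $L$ over $B(c,3r)$, and put $\rho:=r/L$. By
Lemma \ref{lem:ball}(i), for each $x\in g^{-1}(B(c,2r))$ the mapping $g$ is
holomorphic on $B(x,\rho)$ and satisfies $\|g-g(x)\|\le r$ there. A partial lift
of a rectifiable path in $B(c,2r)$ has finite length, so it has an endpoint in
the domain of $g$ and can be continued. Hence $g$ is a covering over $B(c,2r)$.
Its sheets are the images of $L$-Lipschitz sections $\sigma_a$ with
$\sigma_a(c)=a$, where $a\in g^{-1}(c)$. Put $H(a,t):=\sigma_a(t)$ for
$t\in B(c,r)$, and let $x=H(a,t)$ and $x'=H(a',t')$.

If $\|x-x'\|<\rho$, the segment $[x,x']$ lies over $B(c,2r)$, so $a=a'$ and
$\|t-t'\|\le L\|x-x'\|$. Otherwise $\|t-t'\|\le2r\le2L\|x-x'\|$. This gives the
bi-Lipschitz estimates when $a=a'$. When $a\ne a'$, it shows that $\|x-x'\|$ and
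$\|a-a'\|$ are at least $\rho$. Moreover $\|x-x'\|$ and $\|(a,t)-(a',t')\|$
differ by at most $2(L+1)r$, so their ratio is bounded above and below. Thus $H$
is bi-Lipschitz, and (a) follows from Remark \ref{rk:susp}.

Finally, let $f$ be rational and assume (d). As seen above, $g$ has $p$
variables, and it has no critical point over $V$. Its levels over $V$ are
discrete and constructible, hence finite. They all have the same cardinality,
namely the number of connected components of $F_c$. So the local inverses of $g$
at the points of $g^{-1}(c)$ exhaust the preimage of a small closed ball around
$c$. This proves (e).
\end{proof}

For entire functions we also get a counterpart of the result of \cite{FGS} on
distances between levels.

\begin{cor}
Let $f:\C^n\to\C$ be a non-constant entire function. If an irreducible component
$Z$ of one level lies at positive distance from two other levels, then $f$ is a
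function of one linear form.
\end{cor}

\begin{proof}
On the discs of some fixed radius centred on $Z$, the function $f$ omits two
fixed values, and it takes a fixed value at the centres. By Schottky's theorem,
it is uniformly bounded on the discs of half that radius. Proposition
\ref{prop:level} gives $\dim\Lambda(f)=\dim Z=n-1$.
\end{proof}

\section{Sharpness of the exponents}\label{sec:sharp}

We now show that the exponent $1/(p+1)$ and the constant $1/4$ in $N_d$ cannot
be improved, even if $H$ itself is required to be Lipschitz. The trivializations
will come from the following lemma. We write $A\asymp B$ when $A/B$ lies between
two positive constants.

\begin{lem}\label{lem:triv}
Let $f:\K^n\to\K^p$ be polynomial and regular at $c$. Let $\theta>0$ and
$\omega(x):=(1+\|x\|)^\theta$. Assume that for some neighbourhood $V$ of $c$ and
some $C>0$, at every $x\in f^{-1}(V)$ of large norm we have
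$\|Df(x)\|\le C\omega(x)$, and some $p\times p$ minor of $Df(x)$ has modulus at
least $\omega(x)^p/C$. Then $f$ has a trivialization $H$ at $c$ which is a
Lipschitz mapping and satisfies $L_H(R)=O(R^\theta)$.
\end{lem}

\begin{proof}
Shrink $V$ to a ball $B(c,2r)$ such that all $p$ singular values of $Df$ are
$\asymp\omega$ on $f^{-1}(V)$. This is possible by the hypothesis outside a
compact set, and by regularity at $c$ inside it. Let $U:=f^{-1}(B(c,r))$. By
Lemma \ref{lem:ball}(i), there is $\ve\in(0,1)$ such that
$W_x:=B(x,\ve/\omega(x))$ lies in $f^{-1}(V)$ for every $x\in U$. As $f$ is
bounded on $W_x$, the equivalence of norms on polynomials gives
$\|D^2f\|=O(\omega^2)$ there. So on $W_x$ the right inverse
$$
P:=Df^*(Df\,Df^*)^{-1}
$$
has norm $O(1/\omega)$, and its real derivative is
$O(\|D^2f\|/\omega^2)=O(1)$.

Let $x,x'\in U$. Either $x'\in W_x$, or $x\in W_{x'}$, or $\|x-x'\|$ is at least
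both $\ve/\omega(x)$ and $\ve/\omega(x')$. In each case, with a uniform
constant $C'$,
\begin{equation}\label{eq:P}
\begin{aligned}
\|P(x)-P(x')\|&\le C'\|x-x'\|,\\
\|f(x)-f(x')\|&\le C'\max\{\omega(x),\omega(x')\}\,\|x-x'\|.
\end{aligned}
\end{equation}

Let $x\in U$ and $f(x)+u\in B(c,r)$. The solution of $\dot z=P(z)u$ with
$z(0)=x$ has bounded speed and satisfies $f(z(\tau))=f(x)+\tau u$. It therefore
exists in $U$ for $0\le\tau\le1$. Put $\Psi(x,u):=z(1)$. By \eqref{eq:P} and
Gronwall's lemma, $\Psi$ is Lipschitz. The mapping $H(a,t):=\Psi(a,t-c)$ is a
trivialization over $B(c,r)$, with inverse
$$
x\mapsto\big(\Psi(x,c-f(x)),\,f(x)\big).
$$
The second inequality of \eqref{eq:P} now gives $L_H(R)=O(R^\theta)$.
\end{proof}

Both examples use the polynomials of Newton's identities (compare the Cayley
hypersurfaces of \cite{EE}). For $k\ge2$, define $e_1,\dots,e_k$ on $\K^k$ by
$$
\exp(x_1\tau+\dots+x_k\tau^k)\equiv1+e_1(x)\tau+\dots+e_k(x)\tau^k
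\pmod{\tau^{k+1}} .
$$
Then $e_1=x_1$ and $\deg e_j=j$. With $e_0=1$ and $e_j=0$ for $j<0$, we have
\begin{equation}\label{eq:de}
\partial e_j/\partial x_i=e_{j-i}.
\end{equation}
Taking logarithms shows that $(e_1,\dots,e_k)$ is a polynomial automorphism of
$\K^k$. It also shows that, if $e_i$ is given weight $i$, then $x_j$ is a
weighted homogeneous polynomial of weight $j$ in the $e_i$ which contains the
term $(-1)^{j-1}e_1^j/j$. Hence
\begin{equation}\label{eq:norm}
\|x\|\asymp|x_1|^k\quad\text{when }|x_1|\to\infty\text{ and }
e_2,\dots,e_k=O(|x_1|).
\end{equation}

\begin{prop}\label{prop:ex1}
For all $n>p\ge1$ there is a polynomial mapping $\K^n\to\K^p$ of degree $p+1$
which has a trivialization at $0$ with $L_H(R)=O(R^{1/(p+1)})$, and whose
reduction has $p+1$ variables and is not proper at $0$. In particular, $0$ is
not Lipschitz trivial.
\end{prop}

\begin{proof}
By Remark \ref{rk:susp} we may take $n=k:=p+1$. The mapping
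$$
f:=(e_2,\dots,e_k)
$$
is a submersion. As $x\to\infty$ with $f(x)$ bounded, we have $|x_1|\to\infty$,
and so $|x_1|\asymp\|x\|^{1/k}$ by \eqref{eq:norm}. By \eqref{eq:de}, the matrix
$Df$ then differs from $(x_1I_p\mid0)$ by a bounded matrix. Thus Lemma
\ref{lem:triv} applies with $\theta=1/k$. The level $F_0$ is the curve
$x_j=(-1)^{j-1}s^j/j$, $s\in\K$. It contains no line, so $\Lambda(f)=0$, and it
is unbounded. The last assertion follows from Corollary \ref{cor:poly}.
\end{proof}

Over $\R$, half of the degree can be spent on a bounded variable which damps the
derivative of the previous example.

\begin{prop}\label{prop:ex2}
Let $d\ge4$ and $N:=\lfloor(d+1)^2/4\rfloor$. There is a real polynomial mapping
of degree $d$ which has a trivialization with $L_H(R)=O(R^{1/N})$ at an attained
value $c$, and whose reduction is not proper at $c$. In particular, $c$ is not
Lipschitz trivial.
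\end{prop}

\begin{proof}
Let $k:=\lceil(d+1)/2\rceil\ge3$ and $a:=d-k$, so that $k(a+1)=N$. For
$(x,y,z)\in\R^k\times\R\times\R$ put
$$
f(x,y,z):=\big(y^ae_2,\ \dots,\ y^ae_k,\ \ y^{a+1}x_1,\ \
y^ax_1(y^2+z^2-1)\big)\in\R^{k+1}.
$$
This mapping has degree $d$. Its level at $c:=(0,\dots,0,1,0)$ is the curve
$$
e_2=\dots=e_k=0,\qquad y^{a+1}x_1=1,\qquad y^2+z^2=1 .
$$
The curve is unbounded and contains no line, so $f$ is its own reduction and is
not proper at $c$. Along $F_c$, the differentials of the components of $f$ are
$$
y^a\,de_j\ \ (2\le j\le k),\qquad y^{a+1}de_1+(a+1)y^ax_1\,dy,\qquad
2y^ax_1(y\,dy+z\,dz).
$$
They are independent, so $f$ is regular at $c$.

On $f^{-1}(B(c,1/2))$ we have
$$
|y^ax_1|\asymp|y|^{-1},\qquad |y^2+z^2-1|\le|y|,\qquad
|e_j|\le|y|^{-a}\quad(j\ge2).
$$
So $y$ and $z$ are bounded, and a point of this set tends to infinity exactly
when $y\to0$. In that case $z^2\to1$, and by \eqref{eq:norm} the norm of the
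point is $\asymp|x_1|^k\asymp|y|^{-N}$. Taking $\theta=1/N$, we get
$\omega\asymp|y|^{-1}\asymp|y^ax_1|$.

By \eqref{eq:de}, the column $\partial f/\partial x_k$ is bounded, and the
Jacobian matrix of $f$ with respect to $(x_1,\dots,x_{k-1},y,z)$ differs by a
bounded matrix from
$$
\begin{pmatrix}
y^ax_1I_{k-1}&O(1/|y|)&0\\
0&(a+1)y^ax_1&0\\
0&O(1/|y|)&2zy^ax_1
\end{pmatrix}.
$$
Hence $\|Df\|=O(\omega)$, and the corresponding minor is
$2(a+1)z(y^ax_1)^{k+1}+O(\omega^k)$, whose modulus is $\asymp\omega^{k+1}$ near
infinity. We conclude by Lemma \ref{lem:triv} and Corollary \ref{cor:poly}.
\end{proof}

Let $\theta_d$ be the supremum of the exponents $\theta$ with the following
property: for every real polynomial mapping of degree at most $d$, in any
dimensions, each attained value which has a trivialization of distortion
$O(R^\theta)$ is Lipschitz trivial. Corollary \ref{cor:poly} and Propositions
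\ref{prop:ex1} and \ref{prop:ex2} combine as follows.

\begin{cor}
We have $\theta_2=1/2$, and
$$
\left\lfloor\frac{(d+1)^2}{4}\right\rfloor\le\frac1{\theta_d}\le N_d
\qquad\text{for }d\ge4.
$$
In particular $d^2\theta_d\to4$ as $d\to\infty$.
\end{cor}

\begin{ex}
Over $\R$, no positive exponent works in all degrees, even for $n=2$ and $p=1$.
Indeed, Lemma \ref{lem:triv} applies to $(1+x^2)y^{2j}$ at the value $1$ with
$\theta=1/j$, and this level is unbounded and contains no line.
\end{ex}

\end{document}
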